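\documentclass{amsart}

\usepackage{amssymb}
\usepackage[UKenglish]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cont}{\mathrm{C}}
\newcommand{\contX}{\cont(X)}
\newcommand{\ndual}[1]{{#1}^\sim_{\mathrm n}}
\newcommand{\nbidual}[1]{{#1}^{\sim\sim}_{\mathrm{nn}}}
\newcommand{\nullid}[1]{\mathrm{N}_{#1}}
\newcommand{\carrier}[1]{\mathrm{C}_{#1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\M}{\mathrm M}
\newcommand{\Mn}{\mathrm M_{\mathrm n}}
\newcommand{\Mp}{\mathrm M_{p}}

\begin{document}

\title[Perfect vector lattices as inverse limits]{Perfect vector lattices as inverse limits of carriers: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Amstel and van der Walt showed that a Dedekind complete vector lattice is perfect exactly when it is the inverse limit of its perfect carriers. They deduced that, for an extremally disconnected realcompact space $X$, the lattice $\contX$ is an order dual exactly when it is the inverse limit of the carriers of its order continuous functionals. We give short proofs of both theorems, using only the basic properties of band projections and order duals. No direct limits, duality theory for limits or measures are needed. The theorems of Dixmier and Xiong on preduals of $\contX$, on which the original proof relies, are not assumed.
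\end{abstract}

\maketitle

\section{Introduction}

Consider a compact Hausdorff space $K$. By the work of Dixmier \cite{Dixmier} and Grothendieck \cite{Grothendieck}, $\cont(K)$ is a dual Banach space precisely when $K$ is hyper-Stonean. In that case it is an $\ell^\infty$-direct sum of carriers of order continuous functionals.

For a realcompact space $X$ one asks instead whether $\contX$ is the order dual of a vector lattice. Xiong proved in 1983 that this is so precisely when $X$ is extremally disconnected and is the realcompactification $\upsilon S$ of the union $S$ of the supports of the order continuous functionals.\footnote{We quote Xiong's theorem from \cite[Theorems 1.3 and 6.18]{AW}, and have not seen its original proof. Numbered references to \cite{AW} are to the arXiv version.} The matching decomposition was found by van Amstel and van der Walt \cite{AW}, see also \cite[Chapter 2]{Thesis}. It replaces the direct sum by an inverse limit.

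To state their results, let $E$ be a Dedekind complete vector lattice. Write $\Mn$ for the set of carriers of positive order continuous functionals on $E$, and $\Mp$ for the set of those members of $\Mn$ that are perfect. An upward directed set $\M$ of bands forms an inverse system under the band projections, and these induce a lattice homomorphism $P_\M:E\to\varprojlim\M$. The definitions are recalled in Section \ref{Sec:prelim}. The two theorems below are \cite[Corollary 6.13 and Theorem 6.21]{AW}.

\begin{thm}\label{Thm:perfect}
For a Dedekind complete vector lattice $E$ the following hold.
\begin{enumerate}
\item[(i)] $\Mp$ is an ideal in the Boolean algebra of bands of $E$.
\item[(ii)] $E$ is perfect if and only if $P_{\Mp}:E\to\varprojlim\Mp$ is a lattice isomorphism.
\end{enumerate}
\end{thm}

\begin{thm}\label{Thm:CX}
Let $X$ be an extremally disconnected Tychonoff space, and let $S$ be the union of the supports of the order continuous functionals on $\contX$. Then the following are equivalent.
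\begin{enumerate}
\item[(i)] $\contX$ is lattice isomorphic to $F^\sim$ for some vector lattice $F$.
\item[(ii)] $\contX$ is perfect.
\item[(iii)] The restriction map $\contX\to\cont(S)$ is a lattice isomorphism.
\item[(iv)] $P_{\Mn}:\contX\to\varprojlim\Mn$ is a lattice isomorphism.
\end{enumerate}
\end{thm}

In \cite{AW} the space $X$ is also assumed to be realcompact. Statement (iii), which says that $S$ is dense and $\cont$-embedded in $X$, then reads $\upsilon S=X$, see \cite[Chapter 8]{GJ}.

The proof of Theorem \ref{Thm:perfect} in \cite{AW} forms the direct limit of the order continuous duals of the carriers. It identifies the dual of that limit by a duality theorem \cite[Theorems 3.5, 5.5 and 6.10]{AW}, and then uses the theorem that duals are perfect. The passage to Theorem \ref{Thm:CX} takes three more results: the representation of $\contX^\sim$ by compactly supported Radon measures, Dixmier's theorem and Xiong's theorem.

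We use none of these, nor Nakano's criterion for perfectness. The main simplification is that the decomposition can be read off directly in any band of an order dual. There, a compatible family of functionals is eventually constant at each point, and its pointwise limit is the required element (Proposition \ref{Prop:dual}). This one observation treats both perfect spaces and spaces with an order predual. Conversely, an element of the bidual can be represented one band at a time (Proposition \ref{Prop:glue}). For $\contX$ it remains to check that the carriers are perfect. The argument for this also produces the order predual (Proposition \ref{Prop:carrier}), while (iii) and (iv) turn out to concern the same map. Thus Xiong's theorem is obtained along the way. We do not reprove the general theory of limits in \cite{AW}, which has other uses, see for instance \cite{JW}.

Section \ref{Sec:prelim} lists the facts that we assume, and proves two classical lemmas needed for $\contX$. Theorems \ref{Thm:perfect} and \ref{Thm:CX} are proved in Sections \ref{Sec:perfect} and \ref{Sec:CX}, respectively.

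\section{Preliminaries}\label{Sec:prelim}

\subsection{Vector lattices}

The facts in this subsection can be found in \cite{AB,LZ,Zaanen}.

The order dual $F^\sim$ of a vector lattice $F$ is a Dedekind complete vector lattice, with
\begin{equation}\label{EQ:RK}
(\varphi\wedge\psi)(u)=\inf\{\varphi(v)+\psi(u-v) : 0\leq v\leq u\},\qquad u\in F^+.
\end{equation}
An increasing net of positive functionals has a supremum in $F^\sim$ exactly when it converges pointwise, and the supremum is then the pointwise limit. The order continuous functionals form a band $\ndual F$ in $F^\sim$. The formula $\sigma(u)(\varphi)=\varphi(u)$ defines a lattice homomorphism $\sigma=\sigma_F$ from $F$ into $\nbidual F=\ndual{(\ndual F)}$, and $F$ is \emph{perfect} if $\sigma$ is bijective.

From now on $E$ is a Dedekind complete vector lattice. Each band $B$ in $E$ is Dedekind complete, and $E=B\oplus B^d$. The band projections $P_B$ are precisely the linear idempotents between $0$ and the identity. They are order continuous lattice homomorphisms, and $P_AP_B=P_{A\cap B}$. The bands form a Boolean algebra with join $A+B$. An \emph{ideal} in this algebra is a non-empty subset which is downward closed and upward directed.

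For $\varphi\in\ndual E$, the \emph{null ideal} $\nullid\varphi=\{u : |\varphi|(|u|)=0\}$ is a band, and the \emph{carrier} of $\varphi$ is $\carrier\varphi=\nullid\varphi^d$. Thus $|\varphi|$ is strictly positive on $\carrier\varphi$, and
\begin{equation}\label{EQ:carrier}
\varphi\circ P_B=\varphi\quad\text{for every band } B\supseteq\carrier\varphi.
\end{equation}
If $\varphi,\psi\geq0$ then $\carrier{\varphi+\psi}$ contains $\carrier\varphi$ and $\carrier\psi$, and a band $B\subseteq\carrier\varphi$ is the carrier of $\varphi\circ P_B$. Hence $\Mn$ is an ideal.

Lastly, a Tychonoff space $X$ is extremally disconnected if and only if $\contX$ is Dedekind complete \cite[\S 43]{LZ}.

\subsection{Inverse limits of bands}

Let $\M$ be a non-empty, upward directed set of bands in $E$. A \emph{thread} is a family $(u_B)_{B\in\M}$ with $u_B\in B$ and $P_Au_B=u_A$ whenever $A\subseteq B$. With the coordinatewise operations the threads form a vector lattice, the \emph{inverse limit} $\varprojlim\M$. The map
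\[
P_\M:E\ni u\longmapsto(P_Bu)_{B\in\M}\in\varprojlim\M
\]
is a lattice homomorphism, so it is a lattice isomorphism as soon as it is bijective. Note that a positive thread is an increasing net in $E$.

\subsection{Two classical lemmas}

These lemmas are used only in Section \ref{Sec:CX}. The first is due to Nakano, see \cite[Theorem 90.6]{Zaanen}, and the proof is the usual one.

\begin{lem}\label{Lem:Nakano}
If $\varphi\wedge\psi=0$ in $\ndual E$, then $\carrier\varphi\subseteq\nullid\psi$.
\end{lem}

\begin{proof}
Let $0\leq u\in\carrier\varphi$ and $\epsilon>0$. By \eqref{EQ:RK} there are $v_k\in[0,u]$ with $\varphi(v_k)+\psi(u-v_k)\leq2^{-k}\epsilon$ for $k\geq1$. Their infimum lies in $\carrier\varphi\cap\nullid\varphi=\{0\}$, so $u=\sup_k(u-v_k)$. By order continuity, $\psi(u)\leq\sum_k\psi(u-v_k)\leq\epsilon$.
\end{proof}

The second is the well-known fact that $\sigma[E]$ is an ideal in $\nbidual E$, see \cite[\S 356]{Fremlin}. We obtain it from a Hahn decomposition and repeated halving, as in the familiar proofs of the Radon--Nikodym theorem and Freudenthal's spectral theorem.

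\begin{lem}\label{Lem:interval}
Let $e\in E^+$, and let $\Phi$ be a linear functional on $\ndual E$ with $0\leq\Phi\leq\sigma(e)$. Then $\Phi=\sigma(u)$ for some $u\in[0,e]$.
\end{lem}

\begin{proof}
Since $\sigma(e)$ is order continuous, so are $\Phi$ and $\Theta=\Phi-\frac12\sigma(e)$. Let $D\subseteq\ndual E$ be the carrier of $\Theta^+$. Then $\Theta^+$ vanishes on $D^d$, and $\Theta^-$ vanishes on $D$ by Lemma \ref{Lem:Nakano}. Let $P$ be the projection of $E$ onto the band $\bigcap_{\theta\in D^d}\nullid\theta$, and put $v_1=\frac12Pe$.

Given $0\leq\psi\in\ndual E$, write $\psi=\psi_1+\psi_2$ with $\psi_1\in D$ and $\psi_2\in D^d$. The range of $P$ is contained in $\nullid{\psi_2}$, and it contains $\carrier{\psi_1}$ by Lemma \ref{Lem:Nakano}. So $\psi\circ P=\psi_1$ by \eqref{EQ:carrier}, and
\[
\Phi(\psi)-\psi(v_1)=\Theta(\psi_1)+\Phi(\psi_2).
\]
Because $\Theta(\psi_1)\geq0\geq\Theta(\psi_2)$ and $0\leq\Phi\leq\sigma(e)$, the two terms on the right lie in $[0,\frac12\psi_1(e)]$ and $[0,\frac12\psi_2(e)]$, respectively. Hence $0\leq\Phi-\sigma(v_1)\leq\sigma(\frac12e)$.

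Repeating this step gives $v_n\in[0,2^{-n}e]$ with
\[
0\leq\Phi-\sigma(v_1+\dots+v_n)\leq2^{-n}\sigma(e),\qquad n\geq1.
\]
The sums $v_1+\dots+v_n$ increase to some $u\in[0,e]$, and in the limit $\Phi(\psi)=\psi(u)$ for every $0\leq\psi\in\ndual E$.
\end{proof}

\section{Perfect spaces}\label{Sec:perfect}

\begin{lem}\label{Lem:bands}
The perfect bands of $E$ form an ideal in the Boolean algebra of bands.
\end{lem}

\begin{proof}
Let $A$ and $B$ be disjoint bands. Restriction identifies $\ndual{(A\oplus B)}$ with $\ndual A\oplus\ndual B$, and likewise for the biduals. Under these identifications $\sigma_{A\oplus B}=\sigma_A\oplus\sigma_B$, so $A\oplus B$ is perfect if and only if both $A$ and $B$ are. It follows that a band contained in a perfect band is perfect. It then follows that $A+B=A\oplus(B\cap A^d)$ is perfect for any two perfect bands $A$ and $B$. Finally, $\{0\}$ is perfect.
\end{proof}

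The idea of evaluating a thread at the carrier of a functional is taken from the proof of \cite[Theorem 6.11 (v)]{AW}. Once the result is viewed as a pointwise limit, neither additivity nor order continuity has to be checked, and any predual will do.

\begin{prop}\label{Prop:dual}
Suppose that $E$ is lattice isomorphic to a band in $F^\sim$ for some vector lattice $F$. Then $P_{\Mn}$ is a lattice isomorphism.
\end{prop}

\begin{proof}
We may assume that $E$ is a band in $F^\sim$. For $x\in F^+$, the functional $u\mapsto u(x)$ on $E$ is positive and order continuous. Let $B_x\in\Mn$ be its carrier. By \eqref{EQ:carrier},
\[
u(x)=(P_{B_x}u)(x),\qquad u\in E,\ x\in F^+.
\]
This shows that $P_{\Mn}$ is injective. It also shows that a positive thread $(u_B)$ satisfies $u_B(x)=u_{B_x}(x)$ for all $B\supseteq B_x$. The increasing net $(u_B)$ therefore converges pointwise, so it has a supremum $u$ in $F^\sim$. As $E$ is a band, $u\in E$, and $P_Au=\sup_{B\supseteq A}P_Au_B=u_A$ for all $A\in\Mn$. Every thread is a difference of positive threads, so $P_{\Mn}$ is surjective.
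\end{proof}

The next result takes the place of \cite[Theorem 6.10]{AW} and the duality theory behind it.

\begin{prop}\label{Prop:glue}
Let $\M$ be a non-empty, upward directed set of perfect bands in $E$. If $P_\M$ is bijective, then $E$ is perfect.
\end{prop}

\begin{proof}
Let $\Phi\in\nbidual E$ and $B\in\M$. The functional $\psi\mapsto\Phi(\psi\circ P_B)$ on $\ndual B$ is order continuous, and $\ndual B$ consists of the restrictions to $B$ of the members of $\ndual E$. Since $B$ is perfect, there is a unique $u_B\in B$ with
\begin{equation}\label{EQ:local}
\Phi(\varphi\circ P_B)=\varphi(u_B),\qquad\varphi\in\ndual E.
\end{equation}
If $\Phi=\sigma(u)$ then $u_B=P_Bu$. So $\sigma(u)$ determines $P_\M u$, and $\sigma$ is injective.

For general $\Phi$ and $A\subseteq B$ in $\M$, replace $\varphi$ by $\varphi\circ P_A$ in \eqref{EQ:local}. Uniqueness gives $P_Au_B=u_A$. Hence $(u_B)$ is a thread, and equals $P_\M u$ for some $u\in E$. By \eqref{EQ:local}, $\Phi$ and $\sigma(u)$ agree on all functionals $\varphi\circ P_B$.

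For $v\in E^+$, the element $w=\sup_BP_Bv$ satisfies $P_Bv\leq w\leq v$ for all $B\in\M$. Thus $P_\M w=P_\M v$, and $w=v$. Consequently $\varphi\circ P_B\uparrow\varphi$ for every $0\leq\varphi\in\ndual E$. Both $\Phi$ and $\sigma(u)$ are order continuous, so $\Phi=\sigma(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:perfect}]
The set $\Mp$ is the intersection of the ideal $\Mn$ with the ideal of Lemma \ref{Lem:bands}, which proves (i). If $E$ is perfect, then $\Mp=\Mn$ by the same lemma, and $E$ is lattice isomorphic to the band $\nbidual E$ in $(\ndual E)^\sim$. So $P_{\Mp}$ is a lattice isomorphism by Proposition \ref{Prop:dual}. The converse is Proposition \ref{Prop:glue}.
\end{proof}

\begin{remark}
In Theorem \ref{Thm:perfect} (ii) it is enough to have some lattice isomorphism of $E$ onto $L=\varprojlim\Mp$, because $L$ is always perfect. Indeed, $L$ is Dedekind complete, with suprema taken coordinatewise. For $A\in\Mp$, the map $(u_B)\mapsto(P_Au_B)=(P_Bu_A)$ is a band projection on $L$ whose range is a copy of $A$. The inverse limit of these bands is $L$ itself, and the canonical map is the identity. So Proposition \ref{Prop:glue} applies to $L$.
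\end{remark}

\section{Decomposition of $\contX$ as a dual space}\label{Sec:CX}

In this section $X$ is an extremally disconnected Tychonoff space and $E=\contX$. The \emph{support} $S_\varphi$ of $\varphi\in\ndual E$ is the set of common zeros of the functions in $\nullid\varphi$, so that $S_\varphi=S_{|\varphi|}$.\footnote{This agrees with the definition in \cite{AW}. By complete regularity, a point $x$ lies in the support of a positive Radon measure $\mu$ exactly when $\int|u|\,d\mu>0$ for every $u\in\contX$ with $u(x)\neq0$.}

Let $P$ be the projection onto $\carrier\varphi$. The functions $P\one$ and $\one-P\one$ are disjoint, so $P\one$ is the indicator function $\one_U$ of a clopen set $U$. For $u\in E$, the function $Pu$ is disjoint from $\one-\one_U$ and $u-Pu$ is disjoint from $\one_U$. Hence $Pu=\one_Uu$, and since $\nullid\varphi=\ker P$ we have $U=S_\varphi$. Thus $S_\varphi$ is clopen, $\carrier\varphi$ may be identified with $\cont(S_\varphi)$, and $P$ is restriction to $S_\varphi$.

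The two series in the next proof are old devices. The first is of the kind used by Hewitt \cite{Hewitt}. The second is the one which shows that positive functionals on Banach lattices are bounded.

\begin{prop}\label{Prop:carrier}
For $E=\contX$ the following hold.
\begin{enumerate}
\item[(i)] If $B\in\Mn$, then $\sigma_B$ is a bijection of $B$ onto $(\ndual B)^\sim$. In particular, $B$ is perfect.
\item[(ii)] $(\ndual E)^\sim=\nbidual E$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of (i)]
Let $B=\carrier\varphi$ with $\varphi\geq0$, and put $e=\one_{S_\varphi}\in B$.

Every function in $B$ is bounded. Indeed, suppose that $u\in B^+$ is unbounded. Then each $u_n=(u-n\one)^+$ is a non-zero element of $B^+$, so $\varphi(u_n)>0$. The sum $v=\sum_{n\geq1}u_n/\varphi(u_n)$ is locally finite, hence continuous. But then $\varphi(v)\geq m$ for every $m$, which is absurd.

Let $\Phi$ be a positive linear functional on $\ndual B$. We claim that $\Phi\leq\sigma_B(2^ne)$ for some $n$. Otherwise there are $0\leq\psi_n\in\ndual B$ with $\Phi(\psi_n)=1$ and $\psi_n(e)<2^{-n}$. As $|u|\leq\|u\|_\infty e$ for $u\in B$, the series $\psi=\sum_n\psi_n$ converges pointwise on $B$. Its sum is the supremum of its partial sums, so it lies in the band $\ndual B$. Now $\Phi(\psi)\geq m$ for every $m$, again absurd.

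By the claim and Lemma \ref{Lem:interval}, $\Phi\in\sigma_B[B]$. Taking differences, $\sigma_B$ maps onto $(\ndual B)^\sim$. To see that it is injective, let $0\neq u\in B$. The functional $v\mapsto\varphi(uv)$ on $B$ has modulus at most $\|u\|_\infty\varphi$, so it is order continuous, and its value at $u$ is $\varphi(u^2)>0$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $0\leq\Phi\in(\ndual E)^\sim$ and $0\leq\varphi\in\ndual E$, and put $B=\carrier\varphi$. By (i) there is $u\in B$ with $\Phi(\psi\circ P_B)=\psi(u)$ for all $\psi\in\ndual E$. If $0\leq\psi\leq\varphi$ then $\psi\circ P_B=\psi$ by \eqref{EQ:carrier}. So on each order interval $[0,\varphi]$ the functional $\Phi$ agrees with an order continuous functional. Hence $\Phi$ is order continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:CX}]
Statement (i) implies (iv) by Proposition \ref{Prop:dual}. Statement (iv) implies (ii) by Propositions \ref{Prop:glue} and \ref{Prop:carrier} (i). Statement (ii) implies (i), with $F=\ndual{\contX}$, by Proposition \ref{Prop:carrier} (ii).

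The sets $S_\varphi$ form an upward directed open cover of $S$. A thread in $\varprojlim\Mn$ is thus a family of continuous functions on these sets which agree on overlaps, that is, a continuous function on $S$. This identifies $\varprojlim\Mn$ with $\cont(S)$, and $P_{\Mn}$ with the restriction map. Hence (iii) and (iv) are equivalent.
\end{proof}

\begin{remark}
Order duals are Dedekind complete, so a Tychonoff space satisfying (i) is automatically extremally disconnected. The proof therefore yields all of Xiong's theorem as stated in \cite[Theorem 1.3]{AW}, including the fact that $\ndual{\contX}$ is an order predual of $\contX$ whenever there is one.
\end{remark}

\end{document}
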